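\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\hg}{\hat{g}}
\newcommand{\tg}{\tilde{g}}

\begin{document}

\title[The conformal Calder\'on problem]{A short proof of uniqueness in the Calder\'on problem for the conformal Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lassas, Liimatainen and Salo proved that the Dirichlet-to-Neumann map of the conformal Laplacian determines a compact locally conformally real analytic manifold of dimension $\geq 3$ up to the natural gauge. We give a short self-contained proof of this theorem. A conformal factor built from finitely many solutions makes the metric analytic in the whole interior. Each interior point is then identified by continuing functions of one real variable along a single geodesic.
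\end{abstract}

\maketitle

\section{Introduction}

\subsection{Calder\'on problem}
In its geometric form, the Calder\'on problem asks whether a compact Riemannian manifold with boundary can be recovered from the Cauchy data of its harmonic functions. In dimensions $\geq 3$, Lee and Uhlmann \cite{LeU} showed that these data fix the Taylor series of the metric at the boundary, and deduced uniqueness for real analytic metrics under additional geometric and topological assumptions. Lassas and Uhlmann \cite{LaU} removed these assumptions, and other proofs were given in \cite{LTU,LLS20}. A solution for smooth metrics has been announced in \cite{OAI}. It concerns the Laplace--Beltrami operator and is not used here.

\subsection{Inverse problem for the conformal Laplacian}
Throughout, $(M,g)$ is a compact connected smooth Riemannian manifold of dimension $n\geq 3$ with nonempty boundary, $\nu$ is the inner unit normal, and $\kappa=4/(n-2)$. The conformal Laplacian is
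\[
L_g=-\Delta_g+\frac{n-2}{4(n-1)}S_g,
\]
where $S_g$ is the scalar curvature. For smooth $w>0$ it satisfies
\begin{equation}\label{covariance}
L_{w^\kappa g}\,v=w^{-1-\kappa}L_g(wv).
\end{equation}
We always assume that $0$ is not a Dirichlet eigenvalue of $L_g$. For $f\in C^\infty(\p M)$, let $u_f$ be the solution of $L_gu_f=0$ with $u_f|_{\p M}=f$. The Dirichlet-to-Neumann map is $N_gf=\p_\nu u_f|_{\p M}$.

The following result was conjectured in \cite[Conjecture 6.3]{LaU} and proved by Lassas, Liimatainen and Salo \cite[Theorem 1.1]{LLS}.

\begin{Theorem}\label{main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be compact connected locally conformally real analytic manifolds of dimension $n\geq3$ with common boundary $\p M$. Suppose that $0$ is not a Dirichlet eigenvalue of $L_{g_1}$ or $L_{g_2}$, and that $N_{g_1}=N_{g_2}$. Then $g_1=cF^*g_2$ for a diffeomorphism $F:M_1\to M_2$ and a positive function $c\in C^\infty(M_1)$ such that
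\[
F|_{\p M}=\mathrm{Id},\qquad c|_{\p M}=1,\qquad \p_\nu c|_{\p M}=0.
\]
\end{Theorem}

The proof in \cite{LLS} normalizes the mean curvature to infinite order and applies the symbol calculation of \cite{DKSU}. It then transfers the resulting jets to special coordinates, glues local conformal maps, and compares Green's functions. The global step uses embeddings into a Sobolev space, together with an analytic atlas obtained from $n$-harmonic coordinates. Valero \cite{Va} has adapted this method to the Dirac operator.

The closest later work is by C\^arstea, Liimatainen, Lin and Trad \cite{CLLT}, who treat Schr\"odinger operators with analytic metric and potential. They shorten the boundary step by using a solution as conformal factor. Their global step prescribes second order jets of solutions and runs an open and closed argument in coordinates made of quotients of solutions. They allow partial data, which we do not consider, but their theorem does not include metrics that are only conformally analytic.

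\subsection{Locally conformally real analytic manifolds}
We use the definition of \cite{LLS}.

\begin{Definition}
A smooth chart of $M$, with image open in $\R^n$ or in $\{x^n\geq0\}$, is called \emph{good} if in this chart $g=sh$, where $s$ is smooth and positive and $h$ is real analytic. For a boundary chart we require that $h$ is analytic up to the boundary and that $s(x',0)$ is analytic. The manifold is \emph{locally conformally real analytic} if good charts cover it.
\end{Definition}

No analytic compatibility between good charts is assumed, and we will not need any. The hypothesis enters through one identity. By \eqref{covariance}, in a good chart
\begin{equation}\label{good}
L_gu=0\quad\Longrightarrow\quad L_h(s^{1/\kappa}u)=0.
\end{equation}

\subsection{Outline of proof}
There are three steps.

\smallskip
\noindent 1. Let $w$ be the solution with boundary value $1$. Near $\p M$ the metric $w^\kappa g$ is scalar flat, and $N_g$ determines its Taylor series at the boundary (Section \ref{sec_boundary}). This choice of conformal factor is that of \cite[Section 2]{CLLT}; see also \cite{LL}. It reduces the claim to the boundary determination result of \cite{LeU}, of which we include an elementary proof. That proof uses oscillating boundary values, in the tradition of \cite{KV,KY}, and as in \cite{JL} it computes only the first term where the two metrics could differ.

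\smallskip
\noindent 2. The metric $w^\kappa g$ is analytic up to the boundary, so the two manifolds and their solutions can be identified in a collar (Section \ref{sec_collar}). This also follows \cite{CLLT}. We use analyticity in the normal variable only, so the whole collar is obtained at once and charts on $M_1$ are never compared with charts on $M_2$.

\smallskip
\noindent 3. The function $w$ may vanish in the interior. We replace it by $\rho=(u_{f_1}^2+\dots+u_{f_R}^2)^{1/2}>0$. The functions $u_f/\rho$ and the lengths of their differentials are analytic along the geodesics of $\rho^\kappa g$. Following one geodesic from the collar to a given point of $M_1$ produces the matching point of $M_2$, together with the metric there (Section \ref{sec_main}).

\smallskip
The main simplification is Step 3. It needs no analytic atlas, no open and closed argument, no asymptotics of Green's functions and no second order jets. Several of its ingredients are known. Dividing by a function of the solutions to cancel the factor $s$ is an idea of \cite{LLS}. Labelling points by the values of solutions, and using solutions as coordinates, is the Poisson embedding method of \cite{LLS20}. Continuation of analytic isometries along curves goes back to Myers \cite{My} and was used in \cite{LeU}.

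\subsection{Standard facts}
Besides \eqref{covariance} and basic Riemannian geometry, we use only the following facts on elliptic equations.

\begin{enumerate}
\item[(E1)] The map $L_g:H^2(M)\cap H^1_0(M)\to L^2(M)$ is an isomorphism. The Dirichlet Green's function $G(x,z)$ is smooth up to the boundary off the diagonal, and $u_f(x)=\int_{\p M}\p_{\nu_z}G(x,z)f(z)\,dS(z)$ for $x\in\Int(M)$. See e.g.\ \cite{Ta}.
\item[(E2)] A smooth solution of $L_gu=0$ in a connected open subset of $M$ is zero if $u=\p_\nu u=0$ on a nonempty open part of $\p M$ contained in that subset \cite[Section 3.3]{Is}.
\item[(E3)] If $h$ is an analytic metric, smooth solutions of $L_hU=0$ are analytic in the interior. If $h$ is analytic up to $\{x^n=0\}$, $U$ is smooth up to $\{x^n=0\}$ and $U(x',0)$ is analytic, then $U$ is analytic up to $\{x^n=0\}$ \cite{MN}.
\end{enumerate}

\section{Boundary determination}\label{sec_boundary}

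Analyticity is not used in this section. Let $w$ solve $L_gw=0$ with $w|_{\p M}=1$. Near $\p M$ we have $w>0$, and there we set $\hg=w^\kappa g$. Taking $v=1$ in \eqref{covariance} gives $S_{\hg}=0$, and hence
\begin{equation}\label{flat}
-\Delta_{\hg}v=w^{-1-\kappa}L_g(wv).
\end{equation}
For small $\delta$, the normal exponential map $E:\p M\times[0,\delta)\to M$ of $\hg$ is a diffeomorphism onto a neighborhood of $\p M$, and
\[
E^*\hg=dt^2+k(t),
\]
where $k(t)$ is a family of metrics on $\p M$. Since $w|_{\p M}=1$, we have $\p_t=\nu$ on $\p M$. When there are two manifolds, all such objects carry an index $j=1,2$.

\begin{Proposition}\label{jets}
If $N_{g_1}=N_{g_2}$, then $k_1(t)$ and $k_2(t)$ have the same Taylor series at $t=0$.
\end{Proposition}

We first construct approximate solutions on one manifold. Let $x$ be local coordinates on $\p M$, and write $(k^{\alpha\beta})=(k_{\alpha\beta})^{-1}$ and $|k|=\det(k_{\alpha\beta})$. Then
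\begin{gather*}
\Delta_{\hg}=\p_t^2+a\p_t+k^{\alpha\beta}\p_\alpha\p_\beta+b^\beta\p_\beta,\\
a=\tfrac12\p_t\log|k|,\qquad b^\beta=|k|^{-1/2}\p_\alpha(|k|^{1/2}k^{\alpha\beta}).
\end{gather*}
Fix $\xi\in\R^{n-1}\setminus\{0\}$ and a smooth function $\chi$ with compact support in the coordinate patch. In the variable $\sigma=t/\eps$, the operator $\eps^2e^{-ix\cdot\xi/\eps}\Delta_{\hg}e^{ix\cdot\xi/\eps}$ becomes
\begin{equation}\label{Q}
Q=\p_\sigma^2+\eps a\p_\sigma+k^{\alpha\beta}D_\alpha D_\beta+\eps b^\beta D_\beta,\qquad D_\alpha=i\xi_\alpha+\eps\p_\alpha,
\end{equation}
with coefficients evaluated at $(x,\eps\sigma)$. Taylor expansion in $\eps$ gives $Q\sim\sum_{l\geq0}\eps^lQ_l$. Each $Q_l$ is a differential operator whose coefficients are polynomials in $\sigma$, and
\[
Q_0=\p_\sigma^2-\mu^2,\qquad \mu(x)=(k^{\alpha\beta}(x,0)\xi_\alpha\xi_\beta)^{1/2}>0.
\]

Let $\mathcal P$ be the space of functions $P(x,\sigma)e^{-\mu(x)\sigma}$, where $P$ is a polynomial in $\sigma$ with smooth coefficients supported in $\supp\chi$. Each $Q_l$ preserves $\mathcal P$. Moreover $Q_0(Pe^{-\mu\sigma})=e^{-\mu\sigma}(\p_\sigma-2\mu)\p_\sigma P$, and $\p_\sigma-2\mu$ is invertible on polynomials. So there are unique $A_m\in\mathcal P$ with $A_0=\chi e^{-\mu\sigma}$ and
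\begin{equation}\label{recursion}
Q_0A_m=-\sum_{l=1}^mQ_lA_{m-l},\qquad A_m(x,0)=0\qquad(m\geq1).
\end{equation}

\begin{Lemma}\label{expansion}
Let $f=\chi e^{ix\cdot\xi/\eps}$. For every $J\geq 1$, as $\eps\to0$ we have in $L^2(\p M)$
\[
N_gf-fN_g1=e^{ix\cdot\xi/\eps}\sum_{m=0}^J\eps^{m-1}\p_\sigma A_m(x,0)+O(\eps^{J-1}).
\]
\end{Lemma}

\begin{proof}
Take $\theta\in C_c^\infty([0,\delta))$ equal to $1$ near $0$, and put
\[
v=\theta(t)e^{ix\cdot\xi/\eps}\sum_{m=0}^J\eps^mA_m(x,t/\eps),
\]
extended by zero to $M$. For $x\in\supp\chi$ and $\eps\sigma\in\supp\theta$, the coefficients of $Q-\sum_{l\leq J}\eps^lQ_l$ are $O(\eps^{J+1}(1+\sigma)^{J+1})$. Powers of $\sigma$ are absorbed by $e^{-\mu\sigma}$, and terms containing derivatives of $\theta$ are exponentially small. Thus \eqref{recursion} gives $\Delta_{\hg}v=O(\eps^{J-1})$ uniformly.

The function $r=u_f-wv$ vanishes on $\p M$, and $L_gr=w^{1+\kappa}\Delta_{\hg}v$ by \eqref{flat}. By (E1) and the trace theorem, $\p_\nu r=O(\eps^{J-1})$ in $L^2(\p M)$. This is the claim, since $\p_\nu r=N_gf-fN_g1-\p_tv|_{t=0}$.
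\end{proof}

\begin{proof}[Proof of Proposition \ref{jets}]
Use the same $x$, $\xi$ and $\chi$ on both manifolds. Since $J$ is arbitrary in Lemma \ref{expansion},
\begin{equation}\label{neumann}
\p_\sigma A^1_m(x,0)=\p_\sigma A^2_m(x,0)\qquad(m\geq0).
\end{equation}
For $m=0$ this reads $\mu_1\chi=\mu_2\chi$. As $\xi$ and $\chi$ are arbitrary, $k_1(0)=k_2(0)$. Denote this metric by $k$.

Suppose inductively that for some $m\geq1$
\[
k_1^{\alpha\beta}-k_2^{\alpha\beta}=t^mK^{\alpha\beta}(x)+O(t^{m+1}).
\]
We must show that $K=0$. Let $\tau=k_{\alpha\beta}K^{\alpha\beta}$. Then $\log|k_1|-\log|k_2|=-\tau t^m+O(t^{m+1})$, so that
\[
a_1-a_2=-\tfrac m2\tau t^{m-1}+O(t^m),\qquad b_1^\beta-b_2^\beta=O(t^m).
\]
By \eqref{Q} we have $Q^1_l=Q^2_l$ for $l<m$, and
\[
Q^1_m-Q^2_m=-\sigma^mK^{\alpha\beta}\xi_\alpha\xi_\beta-\tfrac m2\tau\sigma^{m-1}\p_\sigma.
\]
Hence $A^1_l=A^2_l$ for $l<m$, and $B=A^1_m-A^2_m$ solves
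\[
(\p_\sigma^2-\mu^2)B=\big(\sigma^mK^{\alpha\beta}\xi_\alpha\xi_\beta-\tfrac m2\tau\mu\sigma^{m-1}\big)\chi e^{-\mu\sigma}.
\]
By \eqref{recursion} and \eqref{neumann}, $B=\p_\sigma B=0$ at $\sigma=0$. We multiply by $e^{-\mu\sigma}$ and integrate over $\sigma>0$. The left side vanishes after two integrations by parts, and we obtain
\[
0=\frac{m!}{(2\mu)^{m+1}}\big(K^{\alpha\beta}\xi_\alpha\xi_\beta-\tau\mu^2\big)\chi.
\]
Therefore $K^{\alpha\beta}=\tau k^{\alpha\beta}$. Taking the trace gives $\tau=(n-1)\tau$. Since $n\geq3$, it follows that $\tau=0$ and $K=0$.
\end{proof}

\section{Determination near the boundary}\label{sec_collar}

From now on we work under the hypotheses of Theorem \ref{main}, and $u_f^j$ is the solution on $M_j$ with real boundary value $f$. In this section we identify both the metrics and the solutions in a collar.

\begin{Proposition}\label{collar}
There are open neighborhoods $U_j\subset M_j$ of $\p M$, a diffeomorphism $\Phi:U_1\to U_2$ with $\Phi|_{\p M}=\mathrm{Id}$, and a positive $\lambda\in C^\infty(U_1)$ with $\lambda|_{\p M}=1$ and $\p_\nu\lambda|_{\p M}=0$, such that
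\begin{equation}\label{collar_eq}
g_1=\lambda^\kappa\,\Phi^*g_2,\qquad \lambda u_f^1=u_f^2\circ\Phi\quad\text{for all }f\in C^\infty(\p M).
\end{equation}
\end{Proposition}

\begin{proof}
In a good boundary chart of $M_j$, the function $s^{1/\kappa}w_j$ has the analytic boundary value $s(x',0)^{1/\kappa}$. By \eqref{good} and (E3) it is analytic up to the boundary, and hence so is
\[
\hg_j=(s^{1/\kappa}w_j)^\kappa h.
\]
Geodesics of an analytic metric depend analytically on time and initial data. Thus $E_j$ and $k_j$ are analytic in $(x',t)$ near each boundary point. Since $\p M$ is compact, we may decrease $\delta$ so that for every $z\in\p M$ the quadratic forms $k_j(t)|_z$ on $T_z\p M$ are analytic functions of $t\in[0,\delta)$. This statement no longer refers to a chart. Proposition \ref{jets} now gives $k_1(t)=k_2(t)$ for $t\in[0,\delta)$.

Let $U_j$ be the image of $E_j$ and let $\Phi=E_2\circ E_1^{-1}$. Then $\Phi$ fixes $\p M$, maps $\nu_1$ to $\nu_2$, and satisfies $\hg_1=\Phi^*\hg_2$. By \eqref{flat}, the function $u_f^j/w_j$ is $\hg_j$-harmonic. Its Cauchy data are $(f,\,N_{g_j}f-fN_{g_j}1)$, which do not depend on $j$. Every component of $U_1$ meets $\p M$, so (E2) gives
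\[
u_f^1/w_1=(u_f^2/w_2)\circ\Phi\quad\text{in }U_1.
\]
Thus \eqref{collar_eq} holds with $\lambda=(w_2\circ\Phi)/w_1$. On $\p M$ we have $\lambda=1$ and $\p_\nu\lambda=N_{g_2}1-N_{g_1}1=0$.
\end{proof}

\section{Proof of the main result}\label{sec_main}

It remains to extend $\Phi$ to all of $M_1$. We need the following standard form of Runge approximation, which is proved in Appendix \ref{sec_runge}.

\begin{Lemma}\label{runge}
Let $x\in\Int(M)$ and $y\in M\setminus\{x\}$. For any $a\in\R$ and $\eta\in T_x^*M$ there is $f\in C^\infty(\p M)$ with
\[
u_f(x)=a,\qquad du_f(x)=\eta,\qquad u_f(y)=0.
\]
\end{Lemma}

\subsection{A global conformal factor}
At each point of $M_j$ some $u^j_f$ is nonzero. This follows from Lemma \ref{runge} in the interior and is clear on the boundary. By compactness there are $f_1,\dots,f_R$ such that
\[
\rho_j=\big((u^j_{f_1})^2+\dots+(u^j_{f_R})^2\big)^{1/2}>0\quad\text{on }M_j,\qquad j=1,2.
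\]
Define on all of $M_j$
\[
\tg_j=\rho_j^\kappa g_j,\qquad v_f^j=u_f^j/\rho_j.
\]
These objects have four properties.

\begin{enumerate}
\item[(a)] \emph{On $U_1$ we have $\tg_1=\Phi^*\tg_2$ and $v_f^1=v_f^2\circ\Phi$.}

Indeed, \eqref{collar_eq} gives $\lambda\rho_1=\rho_2\circ\Phi$, and then both identities follow from \eqref{collar_eq}.

\item[(b)] \emph{Along any $\tg_j$-geodesic in $\Int(M_j)$, the functions $v_f^j$ and $|dv_f^j|^2_{\tg_j}$ are analytic in the arc length.}

In a good interior chart, every $s^{1/\kappa}u_f^j$ is analytic by \eqref{good} and (E3). Hence so are the positive function $s^{1/\kappa}\rho_j$, the quotients $v_f^j$, the metric $\tg_j=(s^{1/\kappa}\rho_j)^\kappa h$, and its geodesics.

\item[(c)] \emph{If $x,y\in M_j$ and $v_f^j(x)=v_f^j(y)$ for all $f$, then $x=y$.}

If $x\neq y$, some $u_f^j$ vanishes at exactly one of the two points. This is clear if both lie on $\p M$, and otherwise it follows from Lemma \ref{runge}.

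\item[(d)] \emph{If $x\in\Int(M_j)$, every covector at $x$ equals $dv_f^j(x)$ for some $f$.}

Use Lemma \ref{runge} with $a=0$, which gives $dv_f^j(x)=\eta/\rho_j(x)$.
\end{enumerate}

\subsection{Continuation along a geodesic}

\begin{Lemma}\label{twin}
For every $x\in\Int(M_1)$ there is $y\in\Int(M_2)$ such that for all $f$
\begin{equation}\label{match}
v_f^1(x)=v_f^2(y),\qquad |dv_f^1(x)|^2_{\tg_1}=|dv_f^2(y)|^2_{\tg_2}.
\end{equation}
The same holds with the roles of $M_1$ and $M_2$ exchanged.
\end{Lemma}

\begin{proof}
Let $\gamma_1:[0,T]\to M_1$ be a $\tg_1$-shortest path from $\p M$ to $x$, with unit speed. It is a geodesic, and $\gamma_1(t)\in\Int(M_1)$ for $t>0$. By (a), the curve $\gamma_2=\Phi\circ\gamma_1$ is a unit speed $\tg_2$-geodesic for small $t$. Prolong $\gamma_2$ as a geodesic until time $T$ or until it returns to $\p M$, whichever comes first. This is possible because $M_2$ is compact. Let $T'\in(0,T]$ be the final time, and let $y=\gamma_2(T')$.

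By (a), the pair $(\gamma_1(t),\gamma_2(t))$ satisfies \eqref{match} for small $t>0$. By (b) it does so for all $t\in(0,T')$, and by continuity for $t=T'$.

If $y\in\p M$, then $y$ is also a boundary point of $M_1$, and (a) gives
\[
v_f^1(\gamma_1(T'))=v_f^2(y)=v_f^1(y)\quad\text{for all }f.
\]
This contradicts (c), because $\gamma_1(T')$ is an interior point. Hence $y\in\Int(M_2)$ and $T'=T$, as required. Finally, (a)--(d) are symmetric in the two manifolds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the closed set
\[
\{(x,y)\in M_1\times M_2:\ v_f^1(x)=v_f^2(y)\text{ for all }f\}.
\]
By (a) and Lemma \ref{twin} it projects onto both factors, and by (c) both projections are injective. It is therefore the graph of a bijection $F:M_1\to M_2$, which is a homeomorphism because the graph is compact. By (a) we have $F=\Phi$ on $U_1$. In particular, $F$ fixes $\p M$ and is a diffeomorphism near it.

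Let $x\in\Int(M_1)$ and $y=F(x)$. By (d) there are $\varphi_1,\dots,\varphi_n\in C^\infty(\p M)$ such that $V_2=(v^2_{\varphi_1},\dots,v^2_{\varphi_n})$ is a coordinate system near $y$. With $V_1=(v^1_{\varphi_1},\dots,v^1_{\varphi_n})$ we have $F=V_2^{-1}\circ V_1$ near $x$. So $F$ is smooth. The same argument applies to $F^{-1}$, and thus $F$ is a diffeomorphism.

Since $v_f^1=v_f^2\circ F$, the pullback $F^*:T_y^*M_2\to T_x^*M_1$ sends $dv_f^2(y)$ to $dv_f^1(x)$. By (c), $y$ is the point given by Lemma \ref{twin}, so these two covectors have the same length. By (d), $F^*$ preserves the length of every covector. Hence $\tg_1=F^*\tg_2$ in $\Int(M_1)$, and by continuity on $M_1$. In other words,
\[
g_1=cF^*g_2,\qquad c=\Big(\frac{\rho_2\circ F}{\rho_1}\Big)^{\kappa}.
\]
On $U_1$ we have $c=\lambda^\kappa$, so $c|_{\p M}=1$ and $\p_\nu c|_{\p M}=0$.
\end{proof}

\appendix

\section{Prescribed values of solutions}\label{sec_runge}

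The following duality argument goes back to Lax \cite{Lax} and Malgrange \cite{Ma}.

\begin{proof}[Proof of Lemma \ref{runge}]
Let $\Gamma=\p M\setminus\{y\}$, and consider only $f\in C_c^\infty(\Gamma)$. If $y\in\Int(M)$, we claim that the linear map
\[
f\mapsto(u_f(x),du_f(x),u_f(y))\in\R\times T_x^*M\times\R
\]
is onto. If $y\in\p M$, then $u_f(y)=0$ automatically, and we make the same claim with the last component omitted.

If the claim fails, there is a nonzero distribution
\[
\langle\ell,\varphi\rangle=\alpha\varphi(x)+d\varphi_x(X)+\beta\varphi(y),\qquad \alpha,\beta\in\R,\quad X\in T_xM,
\]
with $\beta=0$ when $y\in\p M$, which annihilates all these $u_f$. Put $\psi(z)=\langle\ell,G(\,\cdot\,,z)\rangle$. Then $L_g\psi=\ell$, the distribution $\psi$ is smooth in $M\setminus\supp\ell$, and $\psi|_{\p M}=0$. By (E1),
\[
0=\langle\ell,u_f\rangle=\int_{\p M}f\,\p_\nu\psi\,dS\qquad\text{for all }f\in C_c^\infty(\Gamma).
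\]
Thus $\psi$ has zero Cauchy data on $\Gamma$, and by (E2) it vanishes in the connected set $M\setminus\supp\ell$. So $\psi$ is a finite linear combination of derivatives of Dirac masses at interior points, and $\psi\neq0$ because $\ell\neq0$. The elliptic operator $L_g$ raises the order of such a distribution by two. This is a contradiction, since $\ell$ has order at most one.
\end{proof}

\begin{thebibliography}{DKSU09}

\bibitem[CLLT26]{CLLT}
C.~I. C\^arstea, T.~Liimatainen, Y.-H. Lin and W.~Trad, \emph{The conformal Poisson embedding method for the anisotropic Calder\'on problem with a potential}, arXiv:2610.13592.

\bibitem[DKSU09]{DKSU}
D.~Dos Santos Ferreira, C.~E. Kenig, M.~Salo and G.~Uhlmann, \emph{Limiting Carleman weights and anisotropic inverse problems}, Invent. Math. \textbf{178} (2009), 119--171.

\bibitem[Is06]{Is}
V.~Isakov, \emph{Inverse problems for partial differential equations}, 2nd ed., Springer, 2006.

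\bibitem[JL05]{JL}
M.~S. Joshi and W.~R.~B. Lionheart, \emph{An inverse boundary value problem for harmonic differential forms}, Asymptot. Anal. \textbf{41} (2005), 93--106.

\bibitem[KY02]{KY}
H.~Kang and K.~Yun, \emph{Boundary determination of conductivities and Riemannian metrics via local Dirichlet-to-Neumann operator}, SIAM J. Math. Anal. \textbf{34} (2002), 719--735.

\bibitem[KV84]{KV}
R.~Kohn and M.~Vogelius, \emph{Determining conductivity by boundary measurements}, Comm. Pure Appl. Math. \textbf{37} (1984), 289--298.

\bibitem[LL19]{LL}
M.~Lassas and T.~Liimatainen, \emph{Conformal harmonic coordinates}, arXiv:1912.08030.

\bibitem[LLS20]{LLS20}
M.~Lassas, T.~Liimatainen and M.~Salo, \emph{The Poisson embedding approach to the Calder\'on problem}, Math. Ann. \textbf{377} (2020), 19--67.

\bibitem[LLS22]{LLS}
M.~Lassas, T.~Liimatainen and M.~Salo, \emph{The Calder\'on problem for the conformal Laplacian}, Comm. Anal. Geom. \textbf{30} (2022), 1121--1184; arXiv:1612.07939.

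\bibitem[LTU03]{LTU}
M.~Lassas, M.~Taylor and G.~Uhlmann, \emph{The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary}, Comm. Anal. Geom. \textbf{11} (2003), 207--221.

\bibitem[LaU01]{LaU}
M.~Lassas and G.~Uhlmann, \emph{On determining a Riemannian manifold from the Dirichlet-to-Neumann map}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{34} (2001), 771--787.

\bibitem[Lax56]{Lax}
P.~D. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. \textbf{9} (1956), 747--766.

\bibitem[LeU89]{LeU}
J.~M. Lee and G.~Uhlmann, \emph{Determining anisotropic real-analytic conductivities by boundary measurements}, Comm. Pure Appl. Math. \textbf{42} (1989), 1097--1112.

\bibitem[Ma56]{Ma}
B.~Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier \textbf{6} (1956), 271--355.

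\bibitem[MN57]{MN}
C.~B. Morrey and L.~Nirenberg, \emph{On the analyticity of the solutions of linear elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{10} (1957), 271--290.

\bibitem[My35]{My}
S.~B. Myers, \emph{Riemannian manifolds in the large}, Duke Math. J. \textbf{1} (1935), 39--49.

\bibitem[Op26]{OAI}
OpenAI, \emph{Smooth anisotropic uniqueness in the Calder\'on problem from one boundary patch}, preprint, 2026, github.com/openai/math.

\bibitem[Ta11]{Ta}
M.~E. Taylor, \emph{Partial differential equations I, II}, 2nd ed., Springer, 2011.

\bibitem[Va26]{Va}
C.~Valero, \emph{The Calder\'on problem for harmonic spinors}, arXiv:2610.03116.

\end{thebibliography}

\end{document}
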